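\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[An anisotropic shrinking flow]{A short proof of convergence for an anisotropic shrinking flow and the $L_p$ Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Sheng and Yi on convex hypersurfaces shrinking with speed $F=fu^\alpha\sigma_n^{-\beta}$. One maximum principle, applied to $(\sigma_1+F)/(u-\eps)$, bounds all the principal radii from both sides. In the range where no symmetry is assumed, the $C^0$ estimate follows from Morrey's inequality. The whole rescaled flow converges smoothly to a solution of the $L_p$ Minkowski problem, where $p=1+(\alpha-1)/\beta$. Sheng and Yi also assert that the limit is extremal for their functional. We deduce this from Minkowski's inequality for $p\ge1$ and from the recent logarithmic Minkowski inequality for $0\le p<1$, and show that it can fail for $p<0$.
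\end{abstract}

\maketitle

\section{Introduction}

Let $\cM_0\subset\R^{n+1}$, $n\ge1$, be a smooth, closed, uniformly convex hypersurface around the origin. Fix $\alpha\in\R$, $\beta>0$ and a smooth function $f>0$ on $S^n$. We move $\cM_0$ inwards with normal speed $f(\nu)\langle X,\nu\rangle^\alpha K^\beta$, where $\nu$ is the outer normal and $K$ the Gauss curvature. The support function $h$ of the moving hypersurface $\cM_t$ then solves
\begin{equation}\label{flow}
\partial_th=-fh^\alpha\sigma_n[h]^{-\beta},\qquad \sigma_n[h]=\det(\nabla^2h+hI).
\end{equation}

Motion by Gauss curvature goes back to Firey \cite{Fir} and Tso \cite{Tso}. For its powers see \cite{And00,BCD}, and for anisotropic versions see \cite{And97,BIS19,LSW}. The family \eqref{flow} was studied by Sheng and Yi \cite{SY}. Its self-similar solutions are given by
\begin{equation}\label{soliton}
fu^{\alpha-1}\sigma_n[u]^{-\beta}=c
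\end{equation}
with a constant $c>0$. Put
\[
p=1+\frac{\alpha-1}{\beta},\qquad \phi=f^{1/\beta}.
\]
Then \eqref{soliton} says that $u^{1-p}\sigma_n$ is a multiple of $\phi$. This is Lutwak's $L_p$ Minkowski problem \cite{Lut}, treated by elliptic and variational methods in \cite{CW}.

After a linear change of time we may assume $\int_{S^n}\phi\,dx=1$. We write $\|\cdot\|_q$ for the $L^q$ mean with respect to $\phi\,dx$, for any $q\in\R$, the case $q=0$ being the geometric mean. Define
\[
V(u)=\int_{S^n}u\,\sigma_n[u]\,dx,\qquad
\cE(u)=\log\|u\|_p-\frac1{n+1}\log V(u).
\]
Thus $V(u)$ is $n+1$ times the enclosed volume, and $\cE$ is invariant under dilations. Sheng and Yi normalise by $V=|S^n|$ and use the functional $\cJ=\int\phi u^p\,dx$ for $p\ne0$, and $\cJ=\cE$ for $p=0$. Minimising $\cJ$ when $p\ge0$, and maximising it when $p<0$, both amount to minimising $\cE$.

\begin{theorem}\label{main}
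Assume one of the following.
\begin{itemize}
\item[(A)] $\alpha>1-(n+2)\beta$, that is $p>-n-1$; $f$ is even and $\cM_0$ is origin-symmetric.
\item[(B)] $\alpha\ge1+n\beta$, that is $p\ge n+1$.
\end{itemize}
Then \eqref{flow} has a unique smooth, uniformly convex solution on a maximal interval $[0,T)$, with $T<\infty$ exactly when $p<n+1$. As $t\to T$, the hypersurfaces $\cM_t$ shrink to the origin. Rescaled so that $V=|S^n|$, they converge in $C^\infty$ to a smooth, positive, uniformly convex solution of \eqref{soliton}.
\end{theorem}

\begin{theorem}\label{extremal}
The limit in Theorem \ref{main} has the following properties.
\begin{itemize}
\item[(i)] If $p\ge1$, it minimises $\cE$. If $p>1$, it is the only solution of \eqref{soliton} with $V=|S^n|$.
\item[(ii)] If $0\le p<1$, it minimises $\cE$ among origin-symmetric bodies.
\item[(iii)] If $-n-1<p<0$, then for every even $f$ it minimises $\cE$ among origin-symmetric bodies for some choice of $\cM_0$. For each such $p$ there are also $f$ and $\cM_0$ for which it does not.
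\end{itemize}
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1--1.3 of \cite{SY}, except for the word ``maximiser'' in their Theorem 1.2, which is false in general by (iii). They also allow $n=1$, and $p=0$ with any $\beta$.

The argument in \cite{SY} gives convergence along a sequence of times when the limit is not known to be unique, and it does not prove extremality. For $p=0$, assertion (ii) is equivalent to the logarithmic Minkowski inequality conjectured in \cite{BLYZ}. We do not reprove that inequality, but quote it from the 2026 preprints \cite{OAI,LSX}. It is used only for (ii).
\end{remark}

\begin{cor}\label{cor}
Let $\phi>0$ be smooth on $S^n$. The equation $u^{1-p}\sigma_n=\phi$ has a smooth even solution if $-n-1<p<n+1$ and $\phi$ is even, and a unique smooth solution if $p>n+1$. If $p=n+1$, then $u^{-n}\sigma_n=c\phi$ is solvable for exactly one constant $c$, and the solution is unique up to dilation.
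\end{cor}

The simplification lies in the a priori estimates. In \cite{SY} the curvature is controlled by a speed bound followed by a Pogorelov-type computation on the polar body. For related flows, Liu and Lu \cite{LL} bound the speed and then study $\log\lambda_{\max}-A\log u+B|\nabla u|^2$. Bryan, Ivaki and Scheuer \cite{BIS19,BIS21} and Hu, Hu and Ivaki \cite{HHI} use three maximum principles, two for the Gauss curvature and one for the principal curvatures. We use the single function
\[
\frac{\sigma_1+F}{u-\eps},
\]
where $\sigma_1$ is the sum of the principal radii and $F$ is the speed. At its maximum, one inequality bounds all the radii from both sides. No preliminary speed bound, polar flow or commutation formula is needed.

The $C^0$ estimate takes a few lines in each of the cases (A) and (B), with no separate treatment of $p=0$ or $p=n+1$. Morrey's inequality replaces the logarithmic gradient estimate of \cite{SY}, and Jensen's inequality replaces their use of the Alexandrov--Fenchel inequality to control the normalising term.

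The combined test function and this use of Morrey's inequality appear to be new. The other ingredients are known. The denominator $u-\eps$ is Tso's \cite{Tso}. Estimating $\sigma_1$ by concavity is classical for the Minkowski problem, cf.\ \cite{CY}, and is also done in \cite{HHI}. A normalisation that fixes $\|u\|_p$ appears in \cite{BIS21}. The Blaschke--Santal\'o inequality is used for $p<0$ in \cite{CW}, and the maximum principle for $F/u$ is used for $p=n+1$ in \cite{SY}. Full convergence comes from Simon's method \cite{Sim}, which Andrews \cite{And97} applied to convex hypersurfaces. The failure of the inequality behind (iii), and the role of the cube, are also known; see \cite{KM,Mil}.

Section 2 sets up the normalised flow, Section 3 contains the two estimates, and Section 4 proves the theorems.

\section{Preliminary}

Write $W[z]=\nabla^2z+zI$. Call a smooth function $u$ on $S^n$ \emph{admissible} if $u>0$ and $W[u]>0$. The eigenvalues $\lambda_i$ of $W[u]$ are the principal radii. We denote the inverse of $W[u]$ by $(b^{ij})$, and set
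\[
\sigma_1=\sum\lambda_i=\Delta u+nu,\qquad H=\sum\lambda_i^{-1}.
\]

We use the following standard facts \cite{Sch}. The point with normal $x$ is $ux+\nabla u=r\xi$, where $\xi\in S^n$ and $r=r(\xi)$ is the radial function. The functions $r$ and $u$ have the same maximum and the same minimum, so $|\nabla u|\le\max u$. Moreover,
\begin{equation}\label{radial}
\frac ru=\sqrt{1+|\nabla_\xi\log r|^2},\qquad r^{n+1}d\xi=u\sigma_n\,dx,\qquad dV(u)z=(n+1)\int z\sigma_n\,dx.
\end{equation}
The Blaschke--Santal\'o inequality, for even $u$, and Minkowski's inequality read
\begin{equation}\label{classical}
V(u)\int u^{-n-1}dx\le|S^n|^2,\qquad
\int u\,\sigma_n[w]\,dx\ge V(u)^{\frac1{n+1}}V(w)^{\frac n{n+1}}.
\end{equation}

Equation \eqref{flow} is strictly parabolic at admissible functions. It therefore has a unique admissible solution $h$ on a maximal interval $[0,T)$, and $h$ is even in case (A). Put
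\[
m=\alpha-1-n\beta=\beta(p-n-1),\qquad u=\frac h{\|h\|_p},\qquad \tau=\int_0^t\|h\|_p^m\,dt'.
\]
Then $d\mu=u^p\phi\,dx$ is a probability measure. With
\[
F=fu^\alpha\sigma_n^{-\beta},\qquad \rho=\frac Fu,\qquad \eta(\tau)=\int\rho\,d\mu,
\]
we have $\partial_\tau\log\|h\|_p=-\eta$ and
\begin{equation}\label{nflow}
u_\tau=\eta u-F=(\eta-\rho)u,\qquad u\sigma_n\,dx=\rho^{-1/\beta}d\mu.
\end{equation}

\begin{lem}\label{mono}
Along \eqref{nflow}, $\eta\ge V^{-\beta}$ and
\[
\frac{dV}{d\tau}=(n+1)\int(\eta-\rho)\bigl(\rho^{-1/\beta}-\eta^{-1/\beta}\bigr)\,d\mu\ge0.
\]
\end{lem}

\begin{proof}
By Jensen's inequality, $V=\int\rho^{-1/\beta}d\mu\ge\eta^{-1/\beta}$. The formula follows from \eqref{radial}, \eqref{nflow} and $\int(\eta-\rho)\,d\mu=0$. Its integrand is nonnegative.
\end{proof}

Define the linear parabolic operator
\[
\cL z=z_\tau-\beta Fb^{ij}W[z]_{ij}-\eta z.
\]

\begin{lem}\label{evol}
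Along \eqref{nflow},
\begin{gather}
\cL1=-\beta FH-\eta,\qquad \cL u=-(1+n\beta)F,\qquad \cL F=(m\eta-\alpha\rho)F,\label{L1}\\
\cL\sigma_1\le-F\Delta\log(fu^\alpha).\label{L2}
\end{gather}
\end{lem}

\begin{proof}
The first two identities are immediate. The third follows from
\[
\frac{F_\tau}F=\alpha\frac{u_\tau}u-\beta b^{ij}W[u_\tau]_{ij}
=\alpha(\eta-\rho)-n\beta\eta+\beta b^{ij}W[F]_{ij}.
\]

Let $O_s$ be the rotation by the angle $s$ in a coordinate $2$-plane of $\R^{n+1}$. For any function $z$, the sum of $\partial_s^2(z\circ O_s)|_{s=0}$ over these planes is $\Delta z$. Since $\sigma_n\circ O_s=\det W[u\circ O_s]$ and $\log\det$ is concave,
\[
\Delta\log\sigma_n\le b^{ij}W[\Delta u]_{ij}=b^{ij}W[\sigma_1]_{ij}-n^2.
\]
Hence
\[
\frac{\Delta F}F\ge\Delta\log F\ge\Delta\log(fu^\alpha)-\beta b^{ij}W[\sigma_1]_{ij}.
\]
Substituting this in $\partial_\tau\sigma_1=\eta\sigma_1-\Delta F-nF$ gives \eqref{L2}.
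\end{proof}

\section{A priori estimates}

Assume (A) or (B). The letter $C$ denotes positive constants that depend only on $n,\alpha,\beta,f$ and $\cM_0$.

\begin{lem}\label{C0}
Along \eqref{nflow}, $C^{-1}\le u\le C$.
\end{lem}

\begin{proof}
\emph{Case} (A). Let $R=\max u=u(x_0)$. The body contains $\pm Rx_0$, so $u(x)\ge R|x\cdot x_0|$ and $\|u^{-1}\|_{1/2}\le C/R$. Lemma \ref{mono} gives $V\ge C^{-1}$, so $\|u^{-1}\|_{n+1}\le C$ by \eqref{classical}. Fix $q\in(\frac12,n+1)$ with $q\ge-p$. By H\"older's inequality there is $a=a(n,q)\in(0,1)$ with
\[
1=\|u\|_p^{-1}\le\|u^{-1}\|_q\le\|u^{-1}\|_{1/2}^{a}\,\|u^{-1}\|_{n+1}^{1-a}\le CR^{-a}.
\]
Thus $R\le C$. The body lies in a ball of radius $R$ and in a slab of width $2\min u$. Therefore $C^{-1}\le V\le CR^n\min u$, which is the lower bound.

\emph{Case} (B). Here $m\ge0$. Substituting $F=u\rho$ in \eqref{L1} gives
\[
\rho_\tau=\beta Fb^{ij}\bigl(\rho_{ij}+2u^{-1}u_i\rho_j\bigr)+m\rho(\eta-\rho).
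\]
At a spatial minimum of $\rho$ the right side is nonnegative, because $\eta$ is an average of $\rho$. So $\min\rho$ does not decrease, and $\sigma_n=\rho^{-1/\beta}\phi u^{p-1}\le C\phi u^{p-1}$. By \eqref{radial} and $0\le p-n-1<p$,
\[
\int|\nabla_\xi\log r|^{n+1}d\xi\le\int\Bigl(\frac ru\Bigr)^{n+1}d\xi
=\int u^{-n}\sigma_n\,dx\le C\int u^{p-n-1}\phi\,dx\le C.
\]
Since $n+1>\dim S^n$, Morrey's inequality bounds the oscillation of $\log r$. Thus $\max u\le C\min u$. Finally, $\min u\le\|u\|_p=1\le\max u$.
\end{proof}

\begin{lem}\label{C2}
Along \eqref{nflow}, $C^{-1}\le\lambda_i\le C$ for every $i$.
\end{lem}

\begin{proof}
By Lemmas \ref{C0} and \ref{mono}, we have $|\nabla u|\le C$, $\eta\ge C^{-1}$ and $u\ge2\eps$ for a fixed $\eps>0$. In particular $|\Delta\log(fu^\alpha)|\le C(1+\sigma_1)$. So Lemma \ref{evol} gives
\begin{align*}
\cL(\sigma_1+F)&\le CF(1+\sigma_1+F+\eta),\\
\cL(u-\eps)&=\eps(\beta FH+\eta)-(1+n\beta)F.
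\end{align*}
Let $M$ be the maximum of $(\sigma_1+F)/(u-\eps)$ over $S^n\times[0,\tau_1]$, for any time $\tau_1$ of existence. We claim that $M\le C$. We may assume that $M\ge1$ and that it is attained at a positive time.

On $S^n\times[0,\tau_1]$ both $\sigma_1$ and $F$ are at most $CM$, and hence so is $\eta\le\max\rho$. The function $z=\sigma_1+F-M(u-\eps)$ is nonpositive and vanishes at the maximum point. At that point, therefore,
\[
0\le\cL z\le CMF-M\eps(\beta FH+\eta),
\]
that is,
\begin{equation}\label{key}
\beta H+\frac\eta F\le C.
\end{equation}
The first term of \eqref{key} gives $\lambda_i\ge C^{-1}$ for all $i$, and so $F\le C$. The second gives $F\ge C^{-1}$, that is $\lambda_1\cdots\lambda_n\le C$. Together these give $\lambda_i\le C$. So $\sigma_1+F\le C$ at the maximum point, which proves the claim.

Now $\sigma_1\le C$ and $F\le C$ everywhere. The first inequality bounds the radii from above, and the second bounds their product from below.
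\end{proof}

\section{Proof of Theorems \ref{main} and \ref{extremal}}

By \eqref{radial}, the $L^2(dx)$ gradient of $\cE$ is
\[
\cG(u)=\frac{\phi u^{p-1}}{\int\phi u^p\,dx}-\frac{\sigma_n[u]}{V(u)}.
\]
To obtain convergence of the whole flow we need Simon's gradient inequality \cite{Sim} for $\cE$. We include its standard reduction to the theorem of {\L}ojasiewicz \cite{Loj}: if $g$ is real analytic near $0\in\R^k$, then $|g-g(0)|^{1-\theta}\le C|\nabla g|$ near $0$ for some $\theta\in(0,\frac12]$.

\begin{lem}\label{LS}
For each admissible $w$ there are $\theta\in(0,\frac12]$ and $C$ such that
\[
|\cE(u)-\cE(w)|^{1-\theta}\le C\|\cG(u)\|_{C^{1/2}}
\]
for all $u$ in a $C^{2,1/2}$ neighbourhood of $w$.
\end{lem}

\begin{proof}
By continuity we may assume $\cG(w)=0$. Near $w$, both $\cE$ and $\cG:C^{2,1/2}\to C^{1/2}$ are real analytic, since $\sigma_n[u]$ is a polynomial in $u,\nabla^2u$ and $w>0$. The derivative $A=d\cG(w)$ is an elliptic operator plus one of finite rank, so it is Fredholm of index zero. Being a Hessian, it is $L^2$-symmetric. Let $\Pi$ be the $L^2$ projection onto $N=\ker A$. The range of $A$ is orthogonal to $N$, so $A+\Pi$ is injective, hence invertible. Thus $u\mapsto\cG(u)+\Pi(u-w)$ has an analytic local inverse $\Psi$ with $\Psi(0)=w$.

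For $u$ near $w$, put $\delta=\|\cG(u)\|_{C^{1/2}}$, $y=\Pi(u-w)$ and $\bar u=\Psi(y)$. Since $u=\Psi(y+\cG(u))$, we have $\|u-\bar u\|_{C^{2,1/2}}\le C\delta$. Hence $\|\cG\|_{C^{1/2}}\le C\delta$ on the segment from $u$ to $\bar u$, and $|\cE(u)-\cE(\bar u)|\le C\delta^2$. The theorem of {\L}ojasiewicz, applied to $g=\cE\circ\Psi|_N$, gives
\[
|\cE(\bar u)-\cE(w)|^{1-\theta}\le C|\nabla g(y)|\le C\|\cG(\bar u)\|_{C^{1/2}}\le C\delta.
\]
These two estimates prove the lemma, because $2(1-\theta)\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} By Section 3, $u$, $\lambda_i$, $\rho$ and $\eta$ lie between positive constants. For any $\tau_0$, the function $u\exp(-\int_{\tau_0}^\tau\eta)$ is a dilate of $h$, so it solves \eqref{flow} in a rescaled time variable. While $\tau_0\le\tau\le\tau_0+1$, that variable is comparable to $\tau-\tau_0$, the solution has uniform $C^2$ bounds, and \eqref{flow} is uniformly parabolic. The right side of \eqref{flow} is concave in $\nabla^2h$, because $\det^{-\beta}=e^{-\beta\log\det}$ is convex. Krylov's interior H\"older estimate for the second derivatives of solutions of concave, uniformly parabolic equations \cite{Kry}, followed by Schauder estimates, bounds all derivatives independently of $\tau_0$.

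So $u$ exists for all $\tau\ge0$ and is bounded in every $C^k$. Since $\partial_\tau\log\|h\|_p=-\eta\le-C^{-1}$, the hypersurfaces shrink to the origin. Also $T=\int_0^\infty\|h\|_p^{-m}d\tau$ is finite exactly when $m<0$.

\emph{Convergence.} By Lemma \ref{mono}, $\cE(u)=-\frac1{n+1}\log V$ decreases to a finite limit $\cE_\infty$. Put
\[
E(\tau)=\cE(u)-\cE_\infty,\qquad D(\tau)=\|\rho-\eta\|_{L^2(\mu)}.
\]
We have $\cG(u)=\phi u^{p-1}(V-\rho^{-1/\beta})/V$, and $V$ is the $\mu$-mean of $\rho^{-1/\beta}$. Hence $\|\cG(u)\|_{L^2}\le C\|\rho^{-1/\beta}-\eta^{-1/\beta}\|_{L^2(\mu)}$. The function $s\mapsto s^{-1/\beta}$ is bi-Lipschitz on a fixed interval containing the values of $\rho$. With \eqref{nflow} and Lemma \ref{mono}, this gives
\begin{equation}\label{D}
\|\cG(u)\|_{L^2}+\|u_\tau\|_{L^2}\le CD,\qquad D^2\le-CE'.
\end{equation}

The subsequential limits of $u(\cdot,\tau)$ as $\tau\to\infty$ are admissible and have $\cE=\cE_\infty$. They form a compact subset of $C^{2,1/2}$, which $u(\cdot,\tau)$ approaches. Cover this set by finitely many of the neighbourhoods in Lemma \ref{LS}, and take the smallest $\theta$. Since $\cG(u)$ is bounded in every $C^k$, interpolation gives, for all large $\tau$,
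\[
E^{1-\theta}\le C\|\cG(u)\|_{C^{1/2}}\le C\|\cG(u)\|_{L^2}^{1-\theta/2}\le CD^{1-\theta/2}.
\]
That is, $E^{1-\kappa}\le CD$ with $\kappa=\theta/(2-\theta)$. By \eqref{D}, $D\le-C(E^\kappa)'$ as long as $E>0$, and $D=0$ once $E=0$. Thus $\int^\infty D\,d\tau<\infty$.

By \eqref{D} again, $u$ converges in $L^2$, and hence in $C^\infty$, to an admissible function. Then $D$ converges, necessarily to $0$. So $\rho$ is constant in the limit, which is \eqref{soliton}. Rescaling to $V=|S^n|$ multiplies $u$ by a factor with a positive limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extremal}]
Let $w$ solve \eqref{soliton}. Then the probability measure $d\mu_w=w\sigma_n[w]\,dx/V(w)$ is proportional to $w^p\phi\,dx$. So for the support function $u>0$ of any convex body,
\begin{equation}\label{diff}
\cE(u)-\cE(w)=\log\Bigl\|\frac uw\Bigr\|_{L^p(\mu_w)}-\frac1{n+1}\log\frac{V(u)}{V(w)}.
\end{equation}
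For fixed $u$ and $w$, the right side is nondecreasing in $p$ by Jensen's inequality, and strictly increasing unless $u/w$ is constant.

(i) At $p=1$ the right side is nonnegative by \eqref{classical}. So every solution is a minimiser when $p\ge1$. If $p>1$ and $u$ is another solution, then \eqref{diff} vanishes, and $u/w$ is constant.

(ii) The logarithmic Minkowski inequality (\cite[Theorem 1.2]{LSX}; see also \cite{OAI}) states that origin-symmetric convex bodies satisfy
\[
\int\log\frac uw\,d\mu_w\ge\frac1{n+1}\log\frac{V(u)}{V(w)}.
\]
So the right side of \eqref{diff} is nonnegative at $p=0$, and hence for $p\ge0$.

Conversely, every even admissible $w$ solves \eqref{soliton} with $f$ a multiple of $(w^{1-p}\sigma_n[w])^\beta$. The flow starting at $w$ is then self-similar, and its limit is a dilate of $w$. Thus (ii) for $p=0$ implies the inequality for smooth bodies, and by approximation for all origin-symmetric bodies.

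(iii) Let $w$ belong to the cube $[-1,1]^{n+1}$, and $u$ to its image under the map $\operatorname{diag}(2,\frac12,1,\dots,1)$. Then $V(u)=V(w)$, and the normalised cone-volume measure $\mu_w$ is uniform on the points $\pm e_i$. Hence
\[
\int\Bigl(\frac uw\Bigr)^pd\mu_w=\frac{2^p+2^{-p}+n-1}{n+1}>1.
\]
As $p<0$, the right side of \eqref{diff} is negative. Surface area measures are weakly continuous, so it stays negative for even admissible approximations of $u$ and $w$. Choose $f$ for this smooth $w$ as in (ii), and start the flow at $w$. The limit is a dilate of $w$, which is not a minimiser.

Finally, fix any even $f$. Take a minimising sequence of even admissible functions for $\cE$, and let $w_j$ be the limits of the flows \eqref{nflow} starting from them. The $w_j$ are again minimising, so $V(w_j)\ge C^{-1}$. The proof of Lemma \ref{C0} in case (A) uses the initial data only through this bound. Each $w_j$ is stationary, so the maximum in Lemma \ref{C2} is attained at positive times, and that estimate is also independent of $j$. By the interior estimates above, a subsequence converges smoothly to a minimiser that solves \eqref{soliton}. Take it as $\cM_0$.
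\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply Theorems \ref{main} and \ref{extremal}(i) with $\beta=1$, $\alpha=p$, $f=\phi$ and $\cM_0=S^n$. A dilation by $s$ multiplies $u^{1-p}\sigma_n$ by $s^{n+1-p}$, which removes the constant unless $p=n+1$.
\end{proof}

\end{document}
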